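# The Spectrum of Lagrangian Shape Dynamics in Passive Scalar Advection: Counting, Divergence and Resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous exponents of the Kraichnan model have been related to Lagrangian shape dynamics by expanding correlation functions in the eigenfunctions of a shape-to-shape transition operator. This operator is not self-adjoint, and in this paper we examine the expansion itself. For any number of points $n\ge3$, any dimension $d\ge2$ and any roughness $0<\xi<2$, we prove a trace formula in each angular momentum sector. It shows that every sector contains infinitely many exponents; in three dimensions the number with modulus below $\Lambda$ is of order $\Lambda^{3n-7}$. In the same generality we prove that, for generic data, the eigenfunction expansion fails over a whole interval of scale ratios. Finally we prove that the modes are nevertheless complete, and that the expansion can be resummed, for $n=3$, $d\ge3$ up to and including the Kolmogorov value $\xi=4/3$, and for $n=4$ at small $\xi$.

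## I. INTRODUCTION

Anomalous scaling in Kraichnan's model of scalar advection [1] is attributed to the zero modes of the operators that govern the correlation functions [2,3]. Perturbative and numerical calculations of the exponents can be found in [2,4], and a review in [5]. Gat and Zeitak [6] interpreted the exponents as relaxation rates of the shape of a group of particles. Arad and Procaccia [7] extended this picture to all the sectors of the rotation group. Their argument expands a function of shape in the eigenfunctions of a transition operator. It takes for granted that every sector contains such eigenfunctions, that they span the sector, and that the expansion converges. None of this is automatic for an operator that is not self-adjoint. The rigorous work on the model known to us concerns its construction, bounds on correlation functions [8] and second order statistics [9], and leaves these questions open.

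In this paper we settle the first question by a sum rule that fixes the order of growth of the number of exponents in each sector. We will see that the answer to the third is negative as soon as there are three particles, because a close pair responds differently to longitudinal and transverse strain. Both results hold for all dimensions and all values of the roughness. For the second question we give an explicit sufficient condition, and verify it for triangles and tetrads in the ranges stated above.

Our methods come from the theory of non-self-adjoint operators. We use the approach to elliptic equations in a cylinder of [10], counting by traces as in [11], quasimodes and their effect on spectral expansions [12,13], and Lidskii's summation [14]. The work specific to the Kraichnan operator is to control its degeneracy at particle collisions, to show that the quasimodes exist, and to bound the angle of its spectrum.

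## II. THE KRAICHNAN MODEL AND ITS ZERO MODES

The scalar obeys $\partial_tT+\mathbf u\cdot\nabla T=\kappa\nabla^2T+f$. The velocity is Gaussian, incompressible and white in time, and the covariance of its increments is proportional to

$$h^{\alpha\beta}(\mathbf r)=r^\xi\Big[(1+\lambda)\delta^{\alpha\beta}-\lambda\frac{r^\alpha r^\beta}{r^2}\Big],\qquad \lambda=\frac{\xi}{d-1}.\tag{2.1}$$

We work in the inertial range, with $\kappa=0$ and no cutoffs. Throughout, $d\ge2$, $n\ge3$ and $0<\xi<2$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants.

Configurations of $n$ points modulo translations form the space $X=\{x=(x_1,\dots,x_n):\sum x_i=0\}$, of dimension $D=(n-1)d$. We write $x_{ij}=x_i-x_j$ and $r_{ij}=|x_{ij}|$. Gradients are covectors $p$ with $\sum p_i=0$. The $n$-point correlation function is governed by

$$M=\sum_{i<j}h^{\alpha\beta}(x_{ij})\partial_i^\alpha\partial_j^\beta=-\nabla\cdot A\nabla,\qquad A[p]=-\sum_{i<j}p_i\cdot h(x_{ij})p_j .\tag{2.2}$$

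Here $\nabla\cdot A=0$. We write $A(p,p')$ for the bilinear form, and $A[p]=A(p,\bar p)$ for complex $p$. One has [8]

$$A[p]=c\int\Big|\Pi_k\sum_jp_je^{ik\cdot x_j}\Big|^2\frac{dk}{|k|^{d+\xi}},\tag{2.3}$$

where $\Pi_k$ is the projector transverse to $k$. A zero mode with exponent $\zeta$ is a solution of $Mu=0$ that is homogeneous of degree $\zeta$.

As the *scale* of a configuration we allow any positive real-analytic function $s$ on $X\setminus\{0\}$ that is homogeneous of degree one and invariant under O($d$) and permutations. The standard choice is the radius of gyration, $s\propto|x|$. The *shapes* form the surface $\Sigma=\{s=1\}$, with the measure $d\sigma$ defined by $dx=s^{D-1}ds\,d\sigma$. Shapes without coinciding points form $\Sigma_0$. Functions of shape are extended to $X$ with degree zero. We put

$$\nu=\nabla s,\qquad a=A[\nu],\qquad H=L^2(\Sigma,a\,d\sigma).$$

The sector $H_\ell\subset H$ consists of the permutation symmetric functions that transform under SO($d$) like spherical harmonics of degree $\ell$ (like $e^{i\ell\phi}$ if $d=2$).

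Call a shape *generic* if its distances are nonzero and distinct and its points span a space of maximal dimension. Generic shapes modulo rotations and permutations form a manifold $Y$ of dimension

$$q=\begin{cases}n(n-1)/2-1,&n\le d,\\ (n-1)d-d(d-1)/2-1,&n\ge d.\end{cases}\tag{2.4}$$

The elements of $H_\ell$ are sections of a vector bundle over $Y$. Its rank $m_\ell\ge1$ is the dimension of the space of harmonics times the dimension of the subspace fixed by the stabilizer of a generic shape. For $d=3$ we have $q=3n-7$ and $m_\ell=(2\ell+1)^2$.

## III. LAGRANGIAN TRAJECTORIES AND THE GENERATOR OF SHAPE DYNAMICS

Followed backward in time, a group of particles diffuses with generator $-M$. Start it at $e^{-t}x$ with $x\in\Sigma_0$, and let $x_*$ be its shape when the scale first reaches one. The shape-to-shape operator of [6,7], for the scale ratio $e^t$, is

$$[\gamma(t)f](x)=\mathbb E\,f(x_*).\tag{3.1}$$

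We write its eigenvalues as $e^{-t\zeta}$. In this section we construct its generator.

We first need the size of $A$ near collisions. Call a spanning tree $T$ on the $n$ points *adapted* if removing any edge $e$, with edge vector $x_e$, leaves two groups at distance at least $|x_e|/2$. A minimal spanning tree is adapted, since for it this distance equals $|x_e|$. The $x_e$ are linear coordinates on $X$. The conjugate momentum $p_e$ is the sum of the $p_i$ over one of the two groups. For an adapted tree,

$$A[p]\asymp\sum_{e\in T}|x_e|^\xi|p_e|^2 .\tag{3.2}$$

Related estimates were proved by Hakulinen [8]. The upper bound is the triangle inequality for $A^{1/2}$.

For the lower bound, take a cutoff $\psi$ that equals one near the points of one group, is supported within $|x_e|/4$ of them, and is smooth on the scale $|x_e|$. Choose a base point $y_0$ in each component of its support. For a unit vector $b$ set

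$$w^\alpha(y)=(d-1)^{-1}\partial_\beta\{\psi\,[b^\alpha(y-y_0)^\beta-b^\beta(y-y_0)^\alpha]\}.$$

This field is divergence free, equals $b$ on the first group and vanishes on the second. By scaling, $\int|\hat w|^2|k|^{d+\xi}dk\le C|x_e|^{-\xi}$. Since $b\cdot p_e=\sum p_j\cdot w(x_j)$, the Schwarz inequality and (2.3) give $|x_e|^\xi|p_e|^2\le CA[p]$.

As $p\cdot x=\sum p_e\cdot x_e$ and $\xi<2$, Eq. (3.2) implies $|p\cdot x|^2\le CA[p]$ on $\Sigma_0$. Since $\nu\cdot x=1$, we get $a\asymp1$, and

$$K\equiv\sup_{\Sigma_0}A[\nu]\,A^{-1}[x]=\frac1{\cos^2\theta_0}\tag{3.3}$$

defines an angle $0\le\theta_0<\pi/2$. For a covector $\eta$ with $\eta\cdot x=0$ and a number $g$,

$$A[\eta+g\nu]\asymp A[\eta]+|g|^2,\qquad |A(\nu,\eta)|^2\le\sin^2\!\theta_0\;a\,A[\eta].\tag{3.4}$$

The second inequality follows on subtracting from $\nu$ its $A$-orthogonal projection on $A^{-1}x$.

On functions of a single distance $r=r_{ij}$, the operator $M$ acts as $-r^{1-d}\partial_rr^{d-1+\xi}\partial_r$. Thus $r^{2-d-\xi}$ is a positive local martingale, and the particles never collide. Also $-Mr^{2-\xi}$ is a positive constant, so they reach $\Sigma$ in finite mean time. With $b_0=(d+\xi-2)/2>0$ we have $Mr^{-b_0}=b_0^2r^{\xi-2}r^{-b_0}$. The ground state substitution then gives the Hardy inequality

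$$b_0^2\int r_{ij}^{\xi-2}|u|^2dx\le\int A[\nabla u]\,dx .\tag{3.5}$$

Now put $s=e^{-t}$ and $u=e^{\beta t}v(t)$, with $\beta=(D+\xi-2)/2$. Define

$$\mathcal Df=\nabla f-\beta\nu f,\qquad \|f\|_V^2=\int_\Sigma A[\mathcal Df]\,d\sigma,\qquad Bf=A(\nu,\mathcal Df)/a .$$

By (3.4), $\|f\|_V^2\asymp\int(A[\nabla f]+|f|^2)d\sigma$. Let $V$ be the completion of $C_c^\infty(\Sigma_0)$ in this norm. It contains $C^\infty(\Sigma)$, because cutting off at $r_{ij}\sim\epsilon$ costs an energy $O(\epsilon^{d+\xi-2})$. Applying (3.5) to $v=f$ times a slowly varying function of $t$, we find

$$\int_\Sigma r_{ij}^{\xi-2}|f|^2d\sigma\le C\|f\|_V^2 .\tag{3.6}$$

An integration by parts, using $\nabla\cdot A=0$, gives $|\mathrm{Re}\langle Bf,f\rangle|\le C\|f\|^2$.

In these variables $\int A[\nabla u]dx=\int e(v,v)dt$, where

$$e(v,w)=\langle v,w\rangle_V-\langle Bv,w'\rangle-\langle v',Bw\rangle+\langle v',w'\rangle .$$

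The equation $Mu=0$ becomes

$$\frac d{dt}\langle v'-Bv,g\rangle=\langle v,g\rangle_V-\langle v',Bg\rangle,\qquad g\in V.\tag{3.7}$$

By (3.4), $e(v,v)\asymp\int(A[\nabla v]+|v'+\beta v|^2)d\sigma$. The energy is therefore coercive on the functions in $L^2(\mathbb R_+;V)\cap H^1(\mathbb R_+;H)$ that vanish at $t=0$. So for each $f\in V$ there is a unique finite energy solution with $v(0)=f$.

The coefficients do not depend on $t$. Difference quotients then show that all the $t$-derivatives of $v$ have finite energy on $t>\epsilon$. In particular $v$ and $v'$ tend to zero in $V$ at infinity. Take $g=w(t)$ in (3.7), with $w$ a second solution, and then take $g=v'(t)$ and the real part. Integrating from $t$ to infinity, we obtain

$$\int_t^\infty e(v,w)\,dt'=\langle Bv-v',w\rangle(t),\qquad \|v'(t)\|=\|v(t)\|_V .\tag{3.8}$$

The second relation is a Rellich identity. The first gives $\frac d{dt}\|v\|^2\le C\|v\|^2$, so $v(t)=e^{-tG}f$ extends to a strongly continuous semigroup on $H$. The values $v(t)$ with $t>0$ form a core for $G$. Hence the domain of $G$ is a closed subspace of $V$, on which $\|Gf\|=\|f\|_V$.

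For smooth $f$, the function $u$ is bounded by the weak maximum principle, and it is smooth up to $\Sigma$ away from collisions. Itô's formula identifies it with (3.1):

$$\gamma(t)=e^{-t(G-\beta)}.\tag{3.9}$$

For large $k$ we have $|M(s^kf)|\le Cs^{k+\xi-2}\le-C'Ms^k$. Itô's formula then also gives $|u-s^kf|\le C'(1-s^k)$, so that $\|\gamma(t)f-f\|=O(t)$. In a Hilbert space this puts $f$ in the domain of the generator. The domain of $G$ is therefore all of $V$.

By the first relation in (3.8), $B+G$ is symmetric. Together with the second it yields, for $f,g\in V$,

$$\langle(G-\mu)f,(G+\bar\mu)g\rangle=\langle f,g\rangle_V-\mu\big(\langle Bf,g\rangle-\langle f,Bg\rangle\big)-\mu^2\langle f,g\rangle\equiv\langle L(\mu)f,g\rangle .\tag{3.10}$$

Comparison with (3.7) shows that $L(\mu)f=a^{-1}M(s^{\mu-\beta}f)$ on $\Sigma_0$. An eigenvalue $\mu$ of $G$ thus corresponds to a zero mode of finite energy in $s<1$, with exponent $\zeta=\mu-\beta$.

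Finally take $\|f\|=1$ and $y=\|f\|_V$. Then

$$\langle L(\mu)f,f\rangle=y^2-2i\mu\,\mathrm{Im}\langle Bf,f\rangle-\mu^2,$$

and (3.4) gives $|\mathrm{Im}\langle Bf,f\rangle|\le(y+\beta)\sin\theta_0$. For $|b|\le\sin\theta_0$, the roots $\mu$ of $y^2-2i\mu yb-\mu^2$ lie within an angle $\theta_0$ of the real axis. So if $\mu$ is large and makes an angle at least $\theta>\theta_0$ with that axis, then $|\langle L(\mu)f,f\rangle|\ge c(y+|\mu|)^2$. By (3.10), $\|(G-\mu)f\|\ge c|\mu|$. Near the negative axis the semigroup bound gives the same estimate together with invertibility, and invertibility extends by connectedness. We conclude that, for every $\theta>\theta_0$,

$$\|(G-\mu)^{-1}\|\le C/|\mu|\qquad\text{for large }\mu\text{ with }|\arg\mu|\ge\theta .\tag{3.11}$$

In particular the semigroup is analytic, and $\|G^je^{-tG}\|\le C_jt^{-j}$ for $t\le1$.

## IV. THE TRACE OF THE SHAPE OPERATOR AND THE NUMBER OF EXPONENTS

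The operator $G$ commutes with rotations and permutations. From now on we restrict it to a sector $H_\ell$. The main step toward the trace is to show that non-generic shapes contribute little to it.

For an invariant open set $U\subset\Sigma$, consider the subspaces of $V\cap H_\ell$ whose elements vanish outside $U$ and satisfy $\|f\|_V\le\Lambda\|f\|$. Let $\mathcal N(\Lambda,U)$ be their largest dimension. We claim that for large $\Lambda$

$$\mathcal N(\Lambda,\Sigma)\le C\Lambda^q,\qquad \mathcal N(\Lambda,U_\epsilon)\le\epsilon\Lambda^q ,\tag{4.1}$$

where $\epsilon>0$ is arbitrary and $U_\epsilon$ is a small enough neighborhood of the non-generic shapes.

To see this, let $\psi\ge0$ be smooth, zero below $1/2$ and one above $1$. For each tree let $\psi_T$ be the product of $\psi(r_{ij}/|x_e|)$ over its edges $e$ and the pairs $i,j$ that $e$ separates. A minimal spanning tree has $\psi_T=1$. Hence $\chi_T=\psi_T/(\sum_{T'}\psi_{T'}^2)^{1/2}$ satisfies $\sum\chi_T^2=1$, and $T$ is adapted wherever $\chi_T\neq0$. Since $A[\nabla\ln r_{ij}]=r_{ij}^{\xi-2}$, we have $A[\nabla\chi_T]\le C\sum r_{ij}^{\xi-2}$.

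In the coordinates $\tilde x_e=|x_e|^{-\xi/2}x_e$, the form (3.2) is comparable to the Euclidean one. The map $x\mapsto\tilde x/|\tilde x|$ is a rotation equivariant homeomorphism of $\Sigma$ onto the sphere $S^{D-1}$, and is a local diffeomorphism on $\Sigma_0$. The spherical measure is comparable to $\prod|x_e|^{-\xi d/2}d\sigma$. Regard $J_Tf=\chi_Tf\prod|x_e|^{\xi d/4}$ as a function on the sphere. By (3.6),

$$\sum_T\|J_Tf\|^2\asymp\|f\|^2,\qquad \sum_T\|\nabla J_Tf\|^2\le C\|f\|_V^2 .\tag{4.2}$$

We now use the equivariant Weyl law [15]. Let a compact group act isometrically on a closed manifold. The number of Laplace eigenvalues below $\Lambda^2$ in an isotypic component is then asymptotic to the ordinary Weyl term of the associated bundle over the space of principal orbits. Here that term is a constant times the volume of the orbit space times $\Lambda^q$. With (4.2) and the minimax principle, this gives the first bound in (4.1).

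The image of the non-generic shapes in each sphere is a compact null set. Choose a smooth invariant domain $\Omega_T$ whose closure avoids this set and consists of principal orbits, and which carries nearly all the volume of the orbit space. By the ordinary Weyl law, its Dirichlet eigenfunctions account for nearly all of the Weyl term. If $U_\epsilon$ is small, they are supported away from every $J_Tf$ under consideration. The minimax principle now gives the second bound in (4.1).

Since $\|Gf\|=\|f\|_V$, the inverse $G^{-1}$ is compact, with singular values $s_k(G^{-1})\le Ck^{-1/q}$. Its eigenvalues obey Weyl's inequality [16]. So the eigenvalues of $G$, repeated according to algebraic multiplicity, satisfy

$$|\mu_k|\ge ck^{1/q}.\tag{4.3}$$

Writing $e^{-tG}=G^{-2q}\,G^{2q}e^{-tG}$, we also get, for $t\le1$,

$$s_k(e^{-tG})\le C\min\{1,(kt^q)^{-2}\}.\tag{4.4}$$

Thus $e^{-tG}$ is of trace class, with trace norm $O(t^{-q})$.

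Take a smooth invariant partition of unity $1=\phi+\sum\chi_j^2$. Here $0\le\phi\le1$ is supported in $U_\epsilon$, and each $\chi_j$ is supported in a coordinate patch of $Y$. For small $t$ we have $\|\phi e^{-tG}f\|_V\le Ct^{-1}\|f\|$, with $C$ independent of $\phi$. Apply (4.1) with $\Lambda=1/(\delta t)$, where $0<\delta<1$. It shows that $s_k(\phi e^{-tG})\le C\delta$ for $k>\epsilon(\delta t)^{-q}$. Combining this with (4.4),

$$\limsup_{t\to0}\;t^q\,|\mathrm{tr}\,\phi e^{-tG}|\le C(\epsilon\delta^{-q}+\sqrt\delta).\tag{4.5}$$

The right side is as small as we wish if we choose first $\delta$ and then $\epsilon$.

In a patch of $Y$, Eq. (3.7) is a smooth elliptic system with scalar principal symbol. Its Dirichlet problem has the standard parametrix [17], with symbol

$$e^{-tz(\eta)}+O\big((1+|\eta|)^{-1}e^{-ct|\eta|}\big).$$

Here $z$ is the root of $A(z\nu+i\eta,z\nu+i\eta)=0$ with positive real part:

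$$z=\sqrt{Q[\eta]}-ib\cdot\eta,\qquad b\cdot\eta=A(\nu,\eta)/a,\qquad Q[\eta]=A[\eta]/a-(b\cdot\eta)^2 .$$

The difference between $e^{-tG}\chi_jf$ and its parametrix solves the equation in the patch with smooth source and boundary data. By boundary regularity, all its derivatives on the support of $\chi_j$ are $O(\|f\|)$ down to $t=0$. It therefore contributes $O(1)$ to the trace.

The leading term is a Poisson integral. With $c_q=\Gamma(\frac{q+1}2)\pi^{-(q+1)/2}$,

$$\int e^{-tz}\frac{d\eta}{(2\pi)^q}=\frac{c_q\,t^{-q}}{\sqrt{\det Q}\,(1+Q^{-1}[b])^{(q+1)/2}}=\frac{c_q\,t^{-q}}{\sqrt{\det(A/a_*)}} .\tag{4.6}$$

The determinants refer to covectors on $Y$, and

$$a_*=\frac a{1+Q^{-1}[b]}=\min\Big\{A[p]:\ p\cdot x=1,\ \sum x_i\wedge p_i=0\Big\}.$$

The form $A[\eta]/a_*$ is the inverse of a metric on $Y$ that does not depend on the choice of $s$. Let $\mathrm{Vol}(Y)$ be its volume. Shrinking $U_\epsilon$ and using (4.4)–(4.6), we find that this volume is finite and that $t^q\,\mathrm{tr}\,e^{-tG}\to m_\ell c_q\mathrm{Vol}(Y)$.

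By Lidskii's trace theorem [16], the trace equals $\sum e^{-t\mu_k}$. By (3.11), $\mathrm{Re}\,\mu_k\ge c|\mu_k|$ for large $k$. In view of (4.3), the terms with $|\mu_k|>R/t$ contribute less than half of the trace once $R$ is large. The other terms are bounded, so there must be at least $ct^{-q}$ of them. We have proved the following.

**Result 1.** *For all $n\ge3$, $d\ge2$ and $0<\xi<2$, the exponents $\zeta_k$ of every sector $H_\ell$, counted with algebraic multiplicity, obey*

$$\sum_ke^{-t\zeta_k}\sim m_\ell\,c_q\,\mathrm{Vol}(Y)\,t^{-q},\qquad t\to0.\tag{4.7}$$

*For large $\Lambda$, the number of exponents with $|\zeta_k|\le\Lambda$ lies between $c\Lambda^q$ and $C\Lambda^q$.*

Since $q$ increases strictly with $n$, the modes inherited from $n-1$ particles form a vanishing fraction of the total.

## V. FAILURE OF THE EIGENFUNCTION EXPANSION

For two particles the eigenfunctions are spherical harmonics, and the expansion converges. We now show that for $n\ge3$ the resolvent of $G$ is exponentially large along a ray, and that this rules out the expansion.

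Let $\varphi=\ln s$ and $W=A\nabla\varphi$. For a real covector $\omega$ consider the symbol

$$\mathcal P=A(\omega-i\nabla\varphi,\omega-i\nabla\varphi)=A[\omega]-A[\nabla\varphi]-2i\,\omega\cdot W .$$

We look for a zero of $\mathcal P$ that carries no angular momentum, $\sum x_i\wedge\omega_i=0$, and at which the Poisson bracket $\{\mathrm{Re}\,\mathcal P,\mathrm{Im}\,\mathcal P\}$ does not vanish. In the language of [18], such a zero shows that $\ln s$ is not a limiting Carleman weight. The bracket equals $-2\mathcal Q(\omega)$ plus a term independent of $\omega$, where

$$\mathcal Q(\omega)=2(A\omega)\cdot\nabla(\omega\cdot W)-(W\cdot\nabla A)[\omega].\tag{5.1}$$

It suffices to find, at one point $x$, two covectors with zero angular momentum, with $\omega\cdot W=0$, and with different values of $\mathcal Q/A[\omega]$. Both can then be normalized to $A[\omega]=A[\nabla\varphi]$, and the bracket cannot vanish at both.

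Use as coordinates $y=x_1-x_2$ and the positions $x'_j$, $j\ge3$, relative to the midpoint of this pair. For $\omega=(p,P)$,

$$A[\omega]=h(y)[p]-\tfrac14h(y)\Big[\sum P_j\Big]+\sum_jp\cdot\big[h(x'_j+\tfrac y2)-h(x_j'-\tfrac y2)\big]P_j+A'[P],\tag{5.2}$$

where $A'$ is smooth at $y=0$. The function $\varphi$ is smooth and even in $y$. Hence the $y$-component of $W$ is $Sy+o(|y|)$, with $y$-derivative $S+o(1)$ and $x'$-derivative $O(|y|)$, where

$$Sy=\tfrac12\sum_j\big[(y\cdot\nabla)h\big](x_j')\,\partial_j\varphi\big|_{y=0}.$$

The other components of $W$ and their $x'$-derivatives are bounded. Their $y$-derivatives are $O(1+|y|^{\xi-1})$. For $|p|=1$ and $P=O(|y|)$, Eqs. (5.1) and (5.2) therefore give

$$A[\omega]=h(y)[p]+O(|y|^2),\qquad \mathcal Q=2\,p\cdot Sh(y)p-(Sy\cdot\nabla)h(y)[p]+o(|y|^\xi).\tag{5.3}$$

Now put all the particles on an axis $\mathbf e$. Take $x_j'=R_j\mathbf e$, with the $R_j$ distinct and close to one, and let $y\to0$ along $\mathbf e$. The strain $S$ is axially symmetric, and it is traceless by incompressibility. It has an eigenvalue $\sigma_0$ along $\mathbf e$ and the eigenvalue $-\sigma_0/(d-1)$ across it. Here $\sigma_0=\frac\xi2\sum R_j^{\xi-1}\mathbf e\cdot\partial_j\varphi$. Euler's relation reads $\sum R_j\,\mathbf e\cdot\partial_j\varphi=1$, so $\sigma_0$ is close to $\xi/2$ and is positive.

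For the first covector take $p=\mathbf e$, and let $P$ be the multiple of $\nabla_{x'}\varphi$ that makes $\omega\cdot W=0$. This multiple is $O(|y|)$, because $\nabla_{x'}\varphi\cdot W$ tends to $A[\nabla\varphi]>0$. All the momenta lie along the axis, so the angular momentum vanishes.

For the second take $p\perp\mathbf e$, and cancel the angular momentum by a transverse $P_3=O(|y|)$. Then $\omega\cdot W=0$ by reflection symmetry.

By (5.3), the two values of $\mathcal Q/A[\omega]$ tend to

$$(2-\xi)\,\sigma_0\qquad\text{and}\qquad-\Big(\frac2{d-1}+\xi\Big)\sigma_0 .\tag{5.4}$$

They differ, so the required zero $(x,\omega)$ exists. We rescale it so that $x\in\Sigma_0$.

Put $\mu_0=1+i\,\omega\cdot x$ and $\eta=\omega-(\omega\cdot x)\nu$. Regard $\tau^{-2}L(\tau\mu_0)$ as a semiclassical operator with parameter $1/\tau$. Its principal symbol is $a^{-1}A(\eta-i\mu_0\nu,\eta-i\mu_0\nu)$, and it vanishes at $(x,\eta)$. Its bracket there is nonzero, because in the coordinates $(\ln s,\text{shape})$ the symbol $\mathcal P$ depends on $\ln s$ only through a positive factor. Either $L$ or its formal adjoint, call it $L^\sharp$, thus has a negative bracket.

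The coefficients are analytic near $x$, so the local WKB construction of Dencker, Sjöstrand and Zworski [13, Sec. 3] applies. It gives a function

$$u_\tau=\chi\,b_\tau e^{i\tau\Phi},\qquad \|L^\sharp u_\tau\|\le Ce^{-2c_0\tau},\qquad c_0>0.$$

Here $\chi$ is a cutoff near $x$. The amplitude $b_\tau$ is holomorphic and uniformly bounded near $x$, with $b_\tau(x)\to1$. The phase satisfies $\Phi(x)=0$, $d\Phi(x)=\eta$ and $\mathrm{Im}\,\Phi''(x)>0$.

Let $f_\tau$ be the projection of $u_\tau$ on $H_\ell$. It obeys the same bound, and we must check that it is not too small. For small $y$ the configuration has no reversal symmetry, so its stabilizer is SO($d-1$). The value $f_\tau(x)$ is an integral of $u_\tau$ over the orbit of $x$, weighted by the character averaged over the stabilizer. This weight is nonzero at $x$, since there is one zonal harmonic. The phase is stationary on the orbit at $x$, since $\eta$ carries no angular momentum. Gaussian integration gives $|f_\tau(x)|\asymp\tau^{-(d-1)/2}$. As $|\nabla f_\tau|\le C\tau$, the norm $\|f_\tau\|$ is at least a fixed power of $1/\tau$.

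For $\mu=\tau\mu_0$ with $\tau$ large, $\|(G+\bar\mu)^{-1}\|\le1$. By (3.10), either $f_\tau$ is an approximate null vector of $G-\mu$, or $(G+\bar\mu)f_\tau$ is one of its adjoint. In both cases, whenever the resolvent exists,

$$\|(G-\tau\mu_0)^{-1}\|\ge e^{c_0\tau}\quad\text{on }H_\ell,\text{ for large }\tau .\tag{5.5}$$

The constant $c_0$ does not depend on $\ell$.

Now fix $0<t_0<c_0/2$ and an integer $J\ge1$. From here on $\mu_k$ runs over the distinct eigenvalues. Let $P_k$ be their spectral projections and $N_k=(G-\mu_k)P_k$. Suppose that, for a non-meagre set of $f$, the function $e^{-t_0G}f$ is the sum of a convergent series $\sum g_k$ with $(G-\mu_k)^Jg_k=0$.

Necessarily $g_k=P_ke^{-t_0G}f$, and these terms are bounded. The Banach–Steinhaus theorem gives $\sup_k\|P_ke^{-t_0G}\|<\infty$. A non-meagre set has dense span, so $N_k^J=0$. The function $t\mapsto e^{-tN_k}P_ke^{-t_0G}$ is then a polynomial of degree less than $J$, bounded uniformly in $k$ on $0\le t\le1/|\mu_k|$. Hence $\|N_k^jP_ke^{-t_0G}\|\le C|\mu_k|^j$.

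It follows that the series

$$(G-\mu)^{-1}e^{-2t_0G}=\sum_k(G-\mu)^{-1}e^{-t_0G}\,P_ke^{-t_0G}$$

converges in operator norm; the equality holds because it holds on a dense span. By (4.3), there are arbitrarily large $\tau$ for which $\mu=\tau\mu_0$ is at distance at least $\tau^{-q}$ from the spectrum. At such points the series is bounded by a power of $\tau$. But

$$(G-\mu)^{-1}=\int_0^{2t_0}e^{t\mu}e^{-tG}dt+e^{2t_0\mu}(G-\mu)^{-1}e^{-2t_0G},$$

so the resolvent is at most a power of $\tau$ times $e^{2t_0\tau}$. This contradicts (5.5). An expansion valid at some $t<t_0$ would remain valid at $t_0$, and so we reach the following conclusion.

**Result 2.** *For all $n\ge3$, $d\ge2$, $0<\xi<2$ and every scale function of Sec. II, there is a $t_0>0$ with the following property. In every sector, for all $f\in H_\ell$ outside a meagre set and all $0\le t\le t_0$, the function $\gamma(t)f$ is not the sum of a convergent series of eigenfunctions, taken one eigenvalue at a time in any order. This remains true if logarithmic factors of bounded degree are allowed.*

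In particular, the eigenfunctions of the shape operator are never a basis.

## VI. COMPLETENESS AND RESUMMATION FOR TRIANGLES AND TETRADS

A series that fails to converge may still determine the function. We use the resolvent form of Lidskii's summation theorem [14]. Suppose that $s_k(G^{-1})=O(k^{-1/q})$, and that (3.11) holds with some $\theta<\pi/(2q)$. Then for $q<\alpha<\pi/(2\theta)$ there are radii $\Lambda_j\to\infty$ such that, for every $f$,

$$f=\lim_{\epsilon\to0^+}\lim_{j\to\infty}\sum_{|\mu_k|<\Lambda_j}e^{-\epsilon G^\alpha}P_kf .\tag{6.1}$$

By Secs. III and IV, it is enough that

$$K<1/\cos^2(\pi/2q).\tag{6.2}$$

This is an inequality for an explicit finite matrix. We check it for $s=|x|$, for which $K=\sup A[x]A^{-1}[x]/|x|^4$.

Consider first triangles. Here $q=2$, and we need $K<2$. Let $X_{ij}=r_{ij}^2$ and $W_{ij}=r_{ij}^\xi$, and write $A=A_0+\lambda A_\perp$ with

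$$A_0[p]=-\sum_{i<j}W_{ij}\,p_i\cdot p_j,\qquad A_\perp[p]=-\sum_{i<j}W_{ij}\,p_i\cdot\Pi_{x_{ij}}p_j .$$

Since $\Pi_{x_{ij}}x_i=\Pi_{x_{ij}}x_j$, we have $A[x]\le A_0[x]$. We claim that also

$$A_0+2A_\perp\ge0,\qquad\text{so that}\qquad A\ge(1-\lambda/2)A_0 .\tag{6.3}$$

For momenta normal to the triangle, $A_\perp=A_0\ge0$. In its plane use complex notation, with $c_i=\bar p_i$ and $v_{ij}=(x_{ij}/r_{ij})^2$. Then

$$A_0+2A_\perp=2A_0+\mathrm{Re}\sum W_{ij}v_{ij}c_ic_j .$$

This is linear in $W$. Label the sides so that $X_1\le X_2\le X_3$. By concavity, $W$ is a nonnegative combination of $(1,1,1)$, $(X_1,X_2,X_2)$ and $(X_1,X_2,X_3)$. For the first of these the claim follows from $\sum_{i<j}|c_i||c_j|\le\sum|c_i|^2=2A_0$.

For the other two, realize $W$ as the squared sides of a plane triangle with vertices $y_i\in\mathbb R^2$. Let $\mathsf m$ be a complex symmetric matrix whose quadratic form takes the values $v_{ij}$ on the unit vectors along these sides. With $\mathbf z=\sum c_iy_i\in\mathbb C^2$,

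$$A_0=|\mathbf z|^2,\qquad \sum W_{ij}v_{ij}c_ic_j=-\mathbf z\cdot\mathsf m\mathbf z .$$

So it suffices that $\|\mathsf m\|\le2$. For $W=X$ the quadratic form is $(y^1+iy^2)^2$, which has norm $2$.

For $W=(X_1,X_2,X_2)$ the triangle is isosceles, with apex angle $\vartheta'\le\pi/3$. By the law of cosines, the corresponding angle $\vartheta$ of the original triangle satisfies $\vartheta\le\vartheta'$. Take the base as the first axis. Since $|v_2-v_3|=2\sin\vartheta$ and $|v_2+v_3|=2\cos\vartheta$,

$$|\mathsf m_{11}|=1,\quad|\mathsf m_{12}|=\frac{\sin\vartheta}{\sin\vartheta'},\quad|\mathsf m_{22}|\le1+\Delta,\quad\Delta=\frac{\cos\vartheta-\cos\vartheta'}{\cos^2(\vartheta'/2)} .$$

Moreover,

$$2(1-|\mathsf m_{12}|^2)=\frac{\Delta(\cos\vartheta+\cos\vartheta')}{2\sin^2(\vartheta'/2)}\ge2\Delta\big(2\cos\vartheta'+\Delta\cos^2(\vartheta'/2)\big)\ge2\Delta+\Delta^2 .$$

The squared Frobenius norm of $\mathsf m$ is therefore at most $4$. This proves (6.3).

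It remains to bound $K_0=A_0[x]A_0^{-1}[x]/|x|^4$ for $\xi\le4/3$. This quantity is unchanged if $X$ and $W$ are rescaled separately. We normalize

$$X=(z,1-\delta,1+\delta),\qquad W=(w,1-k\delta,1+k\delta),$$

with $k=0$ if $\delta=0$. Concavity gives $z^{2/3}\le w\le1$ and $k(1-z)\le1-w$. The triangle inequality gives $\delta\le3/5$. For $\delta>0$ we have $k=\delta^{-1}\tanh(\frac\xi2\,\mathrm{artanh}\,\delta)$, which increases with $\delta$ and $\xi$. Its value at $\delta=3/5$, $\xi=4/3$ shows that $k\le3/4$.

Take as coordinates the shortest side and the median drawn to it. Their Gram matrix and the matrix of $A_0$ are, respectively,

$$\begin{pmatrix}z&\delta\\ \delta&1-z/4\end{pmatrix},\qquad\begin{pmatrix}w&k\delta\\ k\delta&1-w/4\end{pmatrix}.$$

The covector $x$ consists of $1/2$ of the side and $2/3$ of the median, and $|x|^2=(2+z)/3$. With $E=w(4-w)-4k^2\delta^2$,

$$9A_0[x]=4-w-z+\tfrac52wz+6k\delta^2,\qquad A_0^{-1}[x]=(4z+4w-2wz-8k\delta^2)/E .$$

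Multiplying, we find $K_0-1=4F/[(2+z)^2E]$, where

$$F=z(4-z)(1-w)^2-8k\delta^2(1-z)(1-w)+k^2\delta^2[(2+z)^2-12\delta^2].$$

Using $1-w\ge k(1-z)$,

$$(2+z)^2E-12F\ge(2+z)^2w(4-w)-12z(4-z)(1-w)^2-k^2\delta^2\big[32(8z-1-\tfrac52z^2)-144\delta^2\big].$$

Now $8z-1-\frac52z^2\le(8-\sqrt{10})z$. Maximizing over $\delta^2$ and using $k\le3/4$, we see that the last term subtracted is at most $24z^2$. Hence $\sup K_0<4/3$ provided that

$$12z(4-z)(1-w)^2+24z^2\le(1-c)(2+z)^2w(4-w)$$

for some $c>0$. The worst case is $w=u^2$, $z=u^3$. After dividing by $u^2$, it suffices to have on $[0,1]$

$$F_1(u)\equiv48u(1-u^2)^2<F_2(u)\equiv16-4u^2+12u^3-24u^4+3u^6 .$$

The function $F_2$ decreases, since $F_2'\le-u(8-36u+78u^2)$. The function $F_1$ has its maximum at $u=1/\sqrt5$ and decreases afterwards. Evaluating at this maximum and at the endpoints gives:

| $u$ in | $[0,0.6]$ | $[0.6,0.7]$ | $[0.7,0.8]$ | $[0.8,0.9]$ | $[0.9,1]$ |
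|---|---|---|---|---|---|
| $F_1\le$ | 13.8 | 11.8 | 8.8 | 5 | 1.6 |
| $F_2\ge$ | 14.1 | 12.7 | 10.5 | 7.3 | 3 |

Thus $\sup K_0<4/3$. By (6.3), $K<2$ whenever $\xi\le4/3$ and $\lambda\le2/3$.

Consider next tetrads. Here $q\le5$, and $1/\cos^2(\pi/10)>1.1$. We will show that $\limsup_{\xi\to0}K\le25/24$. In the rest of this section the constants do not depend on $\xi\le1$.

Take a minimal spanning tree, and let $\hat r_{ij}$ be the longest edge on the path from $i$ to $j$. This is an ultrametric, with $\hat r_{ij}\le r_{ij}\le3\hat r_{ij}$. Define

$$\hat A[p]=-\sum_{i<j}\hat r_{ij}^\xi\,p_i\cdot p_j=\frac12\int_0^\infty\sum_I\Big|\sum_{i\in I}p_i\Big|^2d(\varrho^\xi),$$

where $I$ runs over the classes of the relation $\hat r_{ij}\le\varrho$. The integral shows that $\hat A[p]\ge c\sum|x_e|^\xi|p_e|^2$.

In the variables $p_e$, the matrix element of $A$ or $\hat A$ between edges $e$ and $e'$ is a double difference over their endpoints. Let $|x_e|\le|x_{e'}|$. Both elements are $O(|x_e|^\xi)$, because $h$ is uniformly $\xi$-Hölder and $\hat r^\xi$ is a metric.

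Their difference is also $O(\xi|x_{e'}|^\xi)$. If the edges are within $4|x_{e'}|$ of each other, this follows from $h(x_{ij})=\hat r_{ij}^\xi(1+O(\xi))$. Otherwise the element of $\hat A$ vanishes, and we use $|\nabla^2h|\le C\xi r^{\xi-2}$. The geometric mean of the two bounds gives $A=(1+O(\sqrt\xi))\hat A$, uniformly on $\Sigma_0$.

Now let $\xi\to0$ along a sequence of shapes with a common tree that converge to some $x^*\in\Sigma$. Group the particles into clusters that coincide in $x^*$. Both $\hat A[x-x^*]$ and $\hat A^{-1}[x-x^*]\le C\sum|x_e|^{-\xi}|x_e-x_e^*|^2$ tend to zero, so we may replace $x$ by $x^*$. Between two clusters, $\hat r_{ij}^\xi$ depends only on the clusters and tends to one. Up to a factor $1+o(1)$, therefore,

$$2\hat A[p]=\sum_{\text{clusters }I}\;\sum_{i,j\in I}k_{ij}\,p_i\cdot p_j,\qquad k_{ij}=1-\hat r_{ij}^\xi\in[0,1].$$

Recall that $1/\hat A^{-1}[x^*]$ is the minimum of $\hat A[p]$ subject to $p\cdot x^*=1$.

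Suppose that no cluster has more than two points. The minimum is then attained with equal momenta inside each cluster. On this subspace the form is a multiple of $|p|^2$, except for cluster sizes $(2,1,1)$. In that case its eigenvalues are $1$ and $1+k_{12}/2\le3/2$. Kantorovich's inequality bounds the product in (3.3) by $(5/2)^2/6=25/24$.

For sizes $(3,1)$ we may assume $k_{12}\ge k_{13}=k_{23}=v$. Put $b=(1+k_{12})/2$. Let the pair carry a fraction $y$ of the momentum of the triple, shared equally. The form is then proportional to

$$g(y)=1+by^2+2vy(1-y)+(1-y)^2,$$

and the product in (3.3) is $g(2/3)/\min g$. The minimum is at $y=(1-v)/(1+b-2v)\in[1/2,2/3]$. Hence $g(2/3)-\min g\le2/36$, while $\min g\ge4/3$. The product is again at most $25/24$. Collecting the two cases, we arrive at the last result.

**Result 3.** *Whenever (6.2) holds, the eigenfunctions and generalized eigenfunctions of the shape operator are complete in every sector, and every $f\in H_\ell$ is recovered from its expansion by (6.1). With the radius of gyration as the scale, (6.2) holds for $n=3$ if $d\ge3$ and $\xi\le4/3$, or if $d=2$ and $\xi\le2/3$. It holds for $n=4$ in every dimension $d\ge2$ if $\xi$ is small enough.*

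## VII. CONCLUDING REMARKS

The link between exponents and shape dynamics proposed in [6,7] survives, but the expansion used to derive it has to be read differently. Because $\gamma(t)$ is compact in each sector, the expansion is always asymptotic at large scale ratios: removing the finitely many modes with $\mathrm{Re}\,\zeta\le\Lambda$ leaves a remainder $O(e^{-\Lambda t})$. Result 1 shows that the supply of modes never runs out, and gives its rate of growth. Result 2 shows that the series cannot be used as an identity at moderate scale ratios. Result 3 supplies an identity that replaces it.

Several questions remain open. Condition (6.2) is only sufficient, and we have not proved completeness for $n\ge5$, or for larger $\xi$ when $n=3,4$. Result 2 does not exclude convergence at large scale ratios, or after grouping the terms. Finally, our statements concern the shape operator and general functions of shape. Which modes appear with nonzero amplitude in the correlation function produced by a particular forcing is a separate problem.
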